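\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title[Site percolation on circle packings]{A short proof of Peled's theorem on site percolation on circle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Retain each disk of a circle packing independently with probability $p$. Peled proved that, for a universal $p>0$, almost surely no path of retained disks leads to infinity, and that when the diameters are at most $D$ a given disk is joined to distance $r$ with probability at most $e^{-r/D}$. A short proof of both statements is given, with $p=10^{-7}$. It rests on one elementary recursion for the probability of crossing an annulus and uses no correlation inequality. The argument is also carried out for other shapes and in higher dimensions.
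\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

In \emph{site percolation with parameter $p$}, the vertices of a graph are declared open independently, each with probability $p$, and one asks how far paths of open vertices extend. When the degrees are bounded, counting paths shows that long open paths are unlikely for small $p$. The tangency graph of a circle packing obeys no degree bound, as a disk may touch any number of smaller ones. Peled~\cite{P20} showed that a single $p>0$ nevertheless serves for all circle packings, provided that the extent of a path is measured in the plane (Theorem~\ref{thm:circles} below). He deduced uniform bounds on the critical probabilities of several classes of planar graphs, in the direction of conjectures of Benjamini~\cite{B18}. Glazman, Harel and Zelesko~\cite{GHZ25} have since obtained the optimal lower bound $1/2$ for unimodular, invariantly amenable planar graphs. For Theorem~\ref{thm:circles} itself, the only proof known to us is the original one.

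That proof first establishes exponential decay by a double induction, on the number of dyadic scales present in the packing and on the distance to be travelled. The induction step cuts the starting disk into pieces, which requires working with shapes other than disks. It then splits the path at its first large disk, applies the van den Berg--Kesten inequality and sums over the position of that disk. A second decomposition of this kind excludes paths to infinity.

Here we follow a single function of one variable: the largest probability $a(r)$ that an open path crosses a square annulus of width $r$. A crossing at scale $3r$ yields two independent crossings at scale $r$, unless one of boundedly many large disks is open. Thus
\[
  a(3r)\le Ca(r)^2+Cp,
\]
which keeps $a$ small at all scales, and Kolmogorov's zero-one law then rules out paths to infinity. When the diameters are at most $D$, the same argument gives $a(2r+D)\le Ca(r)^2$ for $r\ge D$, and hence exponential decay. Section~\ref{sec:circles} contains the entire proof.

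Recursions of this type are well known. The closest precedent, which we follow, is Gou\'er\'e's treatment of Boolean models with radii on many scales; see~\cite[Lemma 3.3]{G08} and~\cite[Section 2.2]{G09}. The latter also has the idea of starting the recursion from a cutoff on the small radii. A related recursion was used earlier for Mandelbrot's percolation~\cite{CCD88}. Gou\'er\'e's theorems concern translation-invariant models in which the error term tends to zero at large scales. Circle packings need have neither property, which is why we take a supremum over positions and use the zero-one law. Obtaining exponential decay by repeatedly squaring a crossing probability is a form of the classical finite-size criterion~\cite[Chapter 5]{K82},~\cite{ACCFR83}. Counting large disks by their area is also the geometric input of~\cite{P20}. Our contribution is to combine these ideas into a proof of the full theorem. No result of the cited works is assumed.

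\section{Results}

\subsection{Circle packings}
Let $\S$ be a \emph{circle packing}, that is, a family of closed disks of positive radius in $\R^2$ whose interiors are pairwise disjoint. Such a family is at most countable. It may have accumulation points, and its disks may have infinitely many tangencies. Each disk is \emph{open} with probability $p$, independently of the others. An \emph{open path} is a sequence of open disks in which consecutive disks intersect; paths are finite unless stated otherwise.

Distances between sets, denoted $\dist$, and diameters are taken in the $\ell_\infty$ norm, which gives a disk its usual diameter. For $s_0\in\S$ and $r>0$, let $E_{\S,p}(s_0,r)$ be the event that an open path leads from $s_0$ to a disk $s$ with $\dist(s_0,s)\ge r$. Let $E_{\S,p}(s_0,\infty)$ be the event that some infinite open path $s_0,s_1,\ldots$ has $\dist(s_0,s_n)\to\infty$. Put $D:=\sup_{s\in\S}\diam(s)$.

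\begin{thm}[{Peled~\cite[Theorem 2.1]{P20}}, with an explicit constant]\label{thm:circles}
  Let $p=10^{-7}$. For every circle packing $\S$ and every $s_0\in\S$,
  \begin{equation}\label{eq:infinity}
    \P(E_{\S,p}(s_0,\infty))=0
  \end{equation}
  and, when $D$ is finite,
  \begin{equation}\label{eq:decay}
    \P(E_{\S,p}(s_0,r))\le e^{-r/D}\qquad\text{for all $r>0$}.
  \end{equation}
\end{thm}

For comparison, \cite{P20} uses $p=e^{-26}$ for squares and leaves the constant for disks unspecified. We have not optimized ours.

\subsection{General packings}
Following~\cite{P20}, an \emph{$\eps$-regular packing} in $\R^d$ is an at most countable family $\S$ of non-empty compact sets with disjoint interiors, each satisfying $\vol(\partial s)=0$ and $\vol(s)\ge\eps\diam(s)^d$. The sets need not be connected. Open paths, the events $E_{\S,p}$ and the number $D$ are defined as before. We call such a packing \emph{locally $\eps$-regular} if, in addition,
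\[
  \vol\big(s\cap(x+[-r,r]^d)\big)\ge\eps r^d\qquad\text{whenever $x\in s\in\S$ and $0<r\le\diam(s)$}.
\]
This is automatic when the sets are convex, as one sees by shrinking $s$ towards $x$.

\begin{thm}\label{thm:general}
  For $d\ge2$ and $\eps>0$ there is $p=p(d,\eps)>0$ such that, for every $\eps$-regular packing $\S$ in $\R^d$ and every $s_0\in\S$:
  \begin{enumerate}
    \item[(i)] If $0<D<\infty$ then~\eqref{eq:infinity} and~\eqref{eq:decay} hold.
    \item[(ii)] If $\S$ is locally $\eps$-regular then~\eqref{eq:infinity} holds, whether or not $D$ is finite.
  \end{enumerate}
\end{thm}

This is~\cite[Theorem 2.13]{P20}, except that~\eqref{eq:infinity} is asserted there for all $\eps$-regular packings. An example in Section~\ref{sec:example} shows that some further hypothesis is needed when $D=\infty$.

\section{Percolation on circle packings}\label{sec:circles}

This section is devoted to Theorem~\ref{thm:circles}. Fix a circle packing $\S$ and let $p=10^{-7}$. All squares are closed and axis-parallel. For a square $Q$ of side $r$ let
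\[
  Q^+:=\{x\colon\dist(x,Q)<r\},
\]
the interior of the concentric square of side $3r$. Let $A(Q)$ be the event that some open path meets both $Q$ and the complement of $Q^+$, and set
\[
  a(r):=\sup\{\P(A(Q))\colon Q\text{ is a square of side }r\}.
\]

We make two observations. First,
\begin{equation}\label{eq:local}
  \text{$A(Q)$ depends only on the disks which meet $Q^+$ and are not contained in $Q$,}
\end{equation}
because a shortest path witnessing $A(Q)$ uses no other disks. Second,
\begin{equation}\label{eq:count}
  \text{a square of side $5r$ meets at most $62$ disks of diameter at least $r$.}
\end{equation}
Indeed, each of these disks contains a disk of diameter exactly $r$ which still meets the square. The smaller disks have disjoint interiors and lie in a square of side $7r$, and $49/(\pi/4)<63$.

\begin{lemma}\label{lem:recursion}
  We have
  \begin{align}
    a(3r)&\le 324\,a(r)^2+62p&&\text{for $r>0$},\label{eq:triple}\\
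    a(2r+D)&\le 324\,a(r)^2&&\text{for $r\ge D$, if $D<\infty$}.\label{eq:double}
  \end{align}
\end{lemma}

\begin{proof}
  Let $Q$ be a square of side $2r+\delta$, where $\delta=r$ for~\eqref{eq:triple} and $\delta=D\le r$ for~\eqref{eq:double}. Cover $Q$ by $9$ \emph{inner} squares of side $r$ which are contained in $Q$. Cover $\partial Q^+$, a union of four segments of length at most $9r$, by $36$ \emph{outer} squares of side $r$ which are disjoint from $Q^+$. For every inner square $I$ and outer square $O$,
  \[
    I^+\subseteq U:=\{x\colon\dist(x,Q)<r\},\qquad O^+\subseteq V:=\{x\colon\dist(x,Q)>r+\delta\}.
  \]
  Call a disk a \emph{bridge} if it meets both $U$ and $V$. A bridge has diameter greater than $\delta$. So there are no bridges when $\delta=D$, and by~\eqref{eq:count} there are at most $62$ when $\delta=r$.

  Let $A'(\cdot)\subseteq A(\cdot)$ denote the crossing events for the packing with the bridges removed. By~\eqref{eq:local}, the events $A'(I)$ and $A'(O)$ depend on disjoint sets of disks, so $\P(A'(I)\cap A'(O))\le a(r)^2$.

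  Suppose that $A(Q)$ occurs and that no bridge is open. The union of a witnessing path is connected, so it meets some inner square $I$ and some outer square $O$. Since $I^+$ and $O^+$ are disjoint, this path witnesses both $A'(I)$ and $A'(O)$. A union bound over the bridges and the $9\cdot36=324$ pairs $(I,O)$ gives both inequalities.
\end{proof}

\begin{lemma}\label{lem:uniform}
  We have $a(r)\le 63p$ for all $r>0$.
\end{lemma}

\begin{proof}
  As paths are finite, $A(Q)$ is the increasing union of the corresponding events for finite packings exhausting $\S$. We may therefore assume that $\S$ is finite. If $r$ is at most the smallest diameter in $\S$, then a square of side $r$ meets at most $62$ disks by~\eqref{eq:count}, so $a(r)\le 62p$. By~\eqref{eq:triple}, the bound $a(r)\le63p$ passes from $r$ to $3r$, since $324\,(63p)^2\le p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circles}]
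  Let $T$ be the event that $A([-n,n]^2)$ occurs for all sufficiently large integers $n$. Every disk is contained in $[-n,n]^2$ for large $n$, so $T$ is a tail event by~\eqref{eq:local}. Lemma~\ref{lem:uniform} gives $\P(T)\le63p<1$, and thus $\P(T)=0$ by Kolmogorov's zero-one law. Since $E_{\S,p}(s_0,\infty)\subseteq T$, this proves~\eqref{eq:infinity}.

  Now let $D<\infty$, and rescale so that $D=1$. We claim that
  \begin{equation}\label{eq:exp}
    324\,a(r)\le e^{-\frac32(r+1)}\qquad\text{for all $r\ge1$}.
  \end{equation}
  For $r\in[1,3]$ this follows from Lemma~\ref{lem:uniform}, as $324\cdot63p<0.0021<e^{-6}$. Squaring~\eqref{eq:exp} and using~\eqref{eq:double} carries it from $r$ to $2r+1$, hence to $[3,7]$, $[7,15]$ and so on, proving the claim.

  The event $E_{\S,p}(s_0,r)$ implies $A(Q)$, where $Q$ is a square of side $2r/3$ centered at a point of $s_0$. For $r\ge3/2$ its probability is therefore at most $a(2r/3)\le e^{-r}$. For $r<3/2$ its probability is at most $\P(s_0\text{ is open})=p\le e^{-r}$. This proves~\eqref{eq:decay}.
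\end{proof}

\section{Percolation on general packings}\label{sec:general}

Two features of disks were used above: they are connected, and they satisfy~\eqref{eq:count}. For general shapes we replace $\partial Q^+$ by a shell and, as in~\cite{G09}, disregard at each scale the sets which are larger than that scale.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  We may assume that $\eps\le1$. Put
  \[
    K:=33^d,\qquad N:=15^d/\eps,\qquad p:=e^{-6}/(2KN).
  \]
  Define $Q^+$, $A(Q)$ and $a(r)$ using cubes. Observation~\eqref{eq:local} holds for sets of any shape. Let $B(Q)$ be the event that $A(Q)$ is witnessed by a path whose sets have diameter at most the side of $Q$, and let $b(r)$ be the supremum of $\P(B(Q))$ over cubes of side $r$. We first show that
  \begin{equation}\label{eq:general recursion}
    b(3r)\le Kb(r)^2+Np\quad(r>0),\qquad b(2r+D)\le Kb(r)^2\quad(r\ge D>0).
  \end{equation}

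  Let $Q$ have side $R:=2r+\delta$, with $\delta$, $U$ and $V$ as in Lemma~\ref{lem:recursion}. Cover $Q$ by $3^d$ inner cubes of side $r$ contained in $Q$. Cover the shell $\{x\colon R\le\dist(x,Q)\le R+r\}$, which has thickness $r$ and outer side at most $11r$, by at most $11^d$ outer cubes of side $r$ contained in it. Again $I^+\subseteq U$ and $O^+\subseteq V$ for inner $I$ and outer $O$.

  Among the sets which meet $Q^+$, let $\S'$ consist of those of diameter at most $\delta$, and call those of diameter in $(\delta,R]$ \emph{large}. When $\delta=D$ there are no large sets. When $\delta=r$ there are at most $N$, since they have volume at least $\eps r^d$, overlap in null sets and lie in a cube of side $15r$. If $B(Q)$ occurs and no large set is open, then a shortest path witnessing $B(Q)$ lies in $\S'$. It meets $Q$, and it meets the shell because it leaves $Q^+$ while staying within distance $R+\delta$ of $Q$. Hence it witnesses $A(I)$ and $A(O)$, for the packing $\S'$, for one of at most $K$ pairs $(I,O)$. For a fixed pair, each of these two events has probability at most $b(r)$, and they are independent since no set of $\S'$ meets both $U$ and $V$. This proves~\eqref{eq:general recursion}.

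  For a finite packing, $b(r)=0$ once $r$ is smaller than all the positive diameters. Since $K(2Np)^2\le Np$, the argument of Lemma~\ref{lem:uniform} gives $b(r)\le2Np=e^{-6}/K$ for all $r>0$, for finite and then for arbitrary $\S$.

  In case (i) we have $a(r)=b(r)$ for $r\ge D$. Thus $Ka(r)\le e^{-6}$ and $a(2r+D)\le Ka(r)^2$ for such $r$, and the proof of Theorem~\ref{thm:circles} applies with $K$ in place of $324$.

  In case (ii), let $Q$ have side $r$. A set of diameter greater than $r$ which meets $Q^+$ has volume at least $\eps r^d$ inside the concentric cube of side $5r$, so there are at most $N$ such sets. If none of them is open then $A(Q)$ implies $B(Q)$. Hence $a(r)\le b(r)+Np\le3Np<1$ for all $r$, and~\eqref{eq:infinity} follows from the zero-one law as before.
\end{proof}

\section{Discussion and open questions}

\subsection{General shapes of unbounded diameter}\label{sec:example}
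Conclusion~\eqref{eq:infinity} can fail for an $\eps$-regular packing with $D=\infty$, for every $p>0$. For integers $n\ge0$, consider the following squares with a segment attached:
\[
  s_n:=\big([2^n,2^{n+1}]\times[0,2^n]\big)\cup\big([n,2^n]\times\{0\}\big).
\]
They form a $\frac14$-regular packing in $\R^2$ with $\dist(s_0,s_n)\ge n-2$, and $s_n$ meets $s_m$ at the point $(m,0)$ whenever $n<m\le2^{n+1}$. With probability
\[
  p\prod_{k=0}^\infty\big(1-(1-p)^{2^k}\big)>0,
\]
the set $s_0$ is open and for each $k\ge0$ there is an open $s_{n_k}$ with $2^k\le n_k<2^{k+1}$. Then $n_0=1$ and $n_k<n_{k+1}<2^{k+2}\le2^{n_k+1}$, so $s_0,s_{n_0},s_{n_1},\ldots$ is an open path to infinity.

What fails here is the bound on the number of sets which are near $s_0$ and larger than it. That bound is valid for disks and squares, so the results of~\cite{P20} on these shapes and on planar graphs are unaffected.

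\subsection{The value of $p$}
Peled conjectures that, for circle packings, \eqref{eq:infinity} holds at $p=1/2$ and that there is exponential decay in $r/D$, uniformly over packings, at each $p<1/2$~\cite[Conjectures 8.1 and 8.2]{P20}. Our argument needs $p$ to be small in Lemma~\ref{lem:uniform}, but Lemma~\ref{lem:recursion} and the zero-one argument are valid for all $p$. This suggests two questions about annuli, corresponding to the two conjectures. Is $\sup_{r>0}a(r)<1$ at $p=1/2$ for every circle packing? For $p<1/2$, does $a(r)$ tend to zero as $r\to\infty$, uniformly over circle packings with $D\le1$?

\begin{thebibliography}{9}

\bibitem{ACCFR83}
M.~Aizenman, J.~T.~Chayes, L.~Chayes, J.~Fr\"ohlich and L.~Russo,
\emph{On a sharp transition from area law to perimeter law in a system of random surfaces},
Comm. Math. Phys. \textbf{92} (1983), 19--69.

\bibitem{B18}
I.~Benjamini,
\emph{Percolation and coarse conformal uniformization},
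in: Unimodularity in Randomly Generated Graphs, Contemp. Math. \textbf{719}, Amer. Math. Soc., 2018.

\bibitem{CCD88}
J.~T.~Chayes, L.~Chayes and R.~Durrett,
\emph{Connectivity properties of Mandelbrot's percolation process},
Probab. Theory Related Fields \textbf{77} (1988), 307--324.

\bibitem{GHZ25}
A.~Glazman, M.~Harel and N.~Zelesko,
\emph{Planar percolation and the loop $O(n)$ model},
arXiv:2508.20917 (2025).

\bibitem{G08}
J.-B.~Gou\'er\'e,
\emph{Subcritical regimes in the Poisson Boolean model of continuum percolation},
Ann. Probab. \textbf{36} (2008), 1209--1220.

\bibitem{G09}
J.-B.~Gou\'er\'e,
\emph{Subcritical regimes in some models of continuum percolation},
Ann. Appl. Probab. \textbf{19} (2009), 1292--1318.

\bibitem{K82}
H.~Kesten,
\emph{Percolation Theory for Mathematicians},
Birkh\"auser, Boston, 1982.

\bibitem{P20}
R.~Peled,
\emph{On the site percolation threshold of circle packings and planar graphs},
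arXiv:2001.10855 (2020).

\end{thebibliography}

\end{document}
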